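\documentclass{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\ras}{\rightarrow^*}
\newcommand{\inn}{\rightsquigarrow}
\newcommand{\wrap}{\triangleleft}
\newcommand{\bu}{^{\bullet}}
\newcommand{\st}[1]{\langle #1\rangle}

\title{The Z-property of $\beta$-reduction \\ with restricted $\eta$-expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that the untyped $\lambda$-calculus with $\beta$-reduction and
restricted $\eta$-expansion has the Z-property, which refutes a
conjecture of Dehornoy and van Oostrom. I also characterize the
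abstract rewriting systems that have this property, and I show that
the oracle used in the effective form of the characterization cannot
be removed.
\end{abstract}

\section{Introduction}

A reduction has the Z-property (see \cite{DvO}, \cite{vO21}) if there
is a monotone map that sends each term to a common reduct of its
one-step reducts. This implies confluence and gives a cofinal
strategy. The property holds for the $\lambda\beta$-calculus,
orthogonal term rewriting systems, positive braids, self-distributivity
and some calculi with explicit substitutions \cite{vO21}, but not for
every confluent system. Dehornoy and van Oostrom conjectured that it
fails for a natural confluent calculus, the untyped $\lambda$-calculus
with $\beta$-reduction and restricted $\eta$-expansion.\footnote{The
conjecture comes from their unpublished presentations of the property
\cite{DvO}, which I quote from memory. The published account of the
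theory is \cite{vO21}.} I show that this calculus does have the
Z-property.

Here is the plan. In section \ref{s2} I define the calculus, state the
result and explain the method. Section \ref{s3} characterizes the
Z-property by means of an auxiliary notion, the covers. In section
\ref{s4} I build a cover for the calculus, which proves the result.
Section \ref{s5} applies the characterization to term rewriting and
section \ref{s6} shows that its effective form is optimal. Section
\ref{s7} discusses what is left open.

\section{The idea of the proof of the Z-property}\label{s2}

\subsection{Restricted $\eta$-expansion}

\begin{definition}
The terms, taken up to the renaming of bound variables, are given by
$$\Lambda := x \;\mid\; \lambda x.\Lambda \;\mid\; (\Lambda\ \Lambda)$$
If $u$ is a term, $[u]$ stands for $\lambda z.(u\ z)$ where $z$ is not
free in $u$.
\end{definition}

\begin{definition}\label{calculus}
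\begin{enumerate}
\item The relations $\ra_\beta$ and $\ra_\eta$ are generated, in any
context, by $(\lambda x.u\ \,v)\ra_\beta u[x:=v]$ and $[u]\ra_\eta u$.
\item $t\ra_e t'$ if $t'$ is obtained from $t$ by replacing one
occurrence of a sub-term $u$ by $[u]$, where $u$ is not an abstraction
and the occurrence is not the left part of an application.
\item $\Lambda_{\beta e}$ is the set of terms with the reduction $\ra$,
the union of $\ra_\beta$ and $\ra_e$.
\end{enumerate}
\end{definition}

The two restrictions in (2) are the usual ones (see \cite{JG} for the
typed case). They say that an expansion may not create a
$\beta$-redex.

\begin{definition}
A system is a set $A$ with a binary relation $\ra$. I write $\ras$ for
the generated preorder and $\ra^=$ for the reflexive closure.
\begin{itemize}
\item $b$ is a reduct of $a$ if $a\ras b$. Two elements are convertible
if they are related by the equivalence generated by $\ra$. A class is a
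class for this equivalence.
\item The system is confluent if any two convertible elements have a
common reduct.
\item A Z-map is a map $a\mapsto a\bu$ from $A$ to $A$ such that
$$a\ra b \quad\mbox{implies}\quad b\ras a\bu\ras b\bu .$$
The system has the Z-property if it has a Z-map.
\end{itemize}
\end{definition}

Note that a Z-map is monotone: $a\ras b$ implies $a\bu\ras b\bu$.

\begin{definition}
The complete development $G(t)$ is defined by $G(x)=x$,
$G(\lambda x.u)=\lambda x.G(u)$, $G((\lambda x.u\ \,v))=G(u)[x:=G(v)]$
and, if $u$ is not an abstraction, $G((u\ v))=(G(u)\ G(v))$.
\end{definition}

\begin{remark}\label{hard}
$G$ is a Z-map for $\ra_\beta$. The following examples show why it is
hard to adapt it to $\Lambda_{\beta e}$. Let $p=\lambda x.(x\ z)$.
\begin{itemize}
\item We have $(p\ y)\ra_e(p\ [y])$. The complete developments of these
terms are $(y\ z)$ and $([y]\ z)$. The second is not a reduct of the
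first, since all the reducts of $(y\ z)$ are $\beta$-normal. A Z-map
must therefore contract some created redexes.

\item Let $y^0=y$ and $y^{n+1}=\lambda v.(y\ v^n)$. Let $r$ be a closed
application and $b_n=(p\ \lambda y.(r\ y^n))$. Since
$(p\ r)\ra_e^* b_n$, the term $b_n\bu$ must be a common reduct of
$(r\ z)$ and $(\lambda y.(r\ y^n)\ \,z)$. The obvious choice is
$(r\ z^n)$. But assume that $r\ra_\beta^*\lambda y.w$ with $w$ closed.
Then all the $b_n$ reduce to $c=(p\ \lambda y.w)$, where $n$ has
disappeared, and this choice forces $c\bu$ to be a reduct of every
$(r\ z^n)$.
\end{itemize}
\end{remark}

I will nevertheless prove the following.

\begin{theorem}\label{thm}
$\Lambda_{\beta e}$ has the Z-property. It has a Z-map that is
computable with an oracle for the halting problem.
\end{theorem}

\subsection{The idea of the proof}

In Remark \ref{hard} the trouble comes from the choice of a common
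reduct. Each choice puts new constraints on the values of the map at
other terms, and these call for new choices.

I avoid this by working in two stages. I first associate with each term
$t$ a finite {\em set} $D(t)$ of terms, which I do not try to join and
which need not even be reducts of $t$. The two conditions that define a
Z-map make sense for such sets, and a map $D$ satisfying them will be
called a cover. For $\Lambda_{\beta e}$, the set $D(t)$ contains, for
every $\eta$-reduct of $t$, its complete development and its complete
expansion.

I then make all the choices at once. In each class I fix one cofinal
sequence, and I take for $t\bu$ the first element of this sequence that
is a reduct of all the elements of $D(t)$. Since the sequence is
linearly ordered, monotonicity becomes an inequality between integers.

I will use three classical facts. The first two are Theorem 3.3.9 and
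Lemma 3.3.8 of \cite{Bar}. For the third one, see \cite{Tak} and
\cite{vO21}.

\begin{lemma}\label{classical}
\begin{enumerate}
\item The union $\ra_{\beta\eta}$ of $\ra_\beta$ and $\ra_\eta$ is
confluent.
\item If $u\ra_\beta^* v$ and $u\ra_\eta^* t$, then $v\ra_\eta^* t'$ and
$t\ra_\beta^* t'$ for some $t'$.
\item $u\ra_\beta^* G(u)$ and, if $u\ra_\beta v$, then
$v\ra_\beta^* G(u)\ra_\beta^* G(v)$.
\end{enumerate}
\end{lemma}

\section{An auxiliary notion}\label{s3}

In this section $(A,\ra)$ is an arbitrary system.

\subsection{Some definitions}

\begin{notation}
For $X,Y\subseteq A$, I write $X\preceq Y$ if every element of $X$ has
a reduct in $Y$. This relation is reflexive and transitive.
\end{notation}

\begin{definition}\label{cover}
A cover is a map $D$ from $A$ to the finite subsets of $A$ such that
\begin{enumerate}
\item every element of $D(a)$ is convertible to $a$,
\item if $a\ra b$, then $\{b\}\preceq D(a)$,
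\item if $a\ra b$, then $D(a)\preceq D(b)$.
\end{enumerate}
\end{definition}

\begin{definition}
For $c\in A$, let
$$B(c)=\{b \mid a\ra b \mbox{ and } a\ras c \mbox{ for some } a\}.$$
The system is bounded if, for every $c$, there is a $d$ such that
$B(c)\preceq\{d\}$.
\end{definition}

Thus $B(c)$ is the set of the one-step reducts of all the ancestors of
$c$. It is usually infinite, even when each element has finitely many
one-step reducts.

\begin{definition}
The system is effective if $A$ is, up to a coding, a decidable set of
integers and $\ra$ is recursively enumerable. A cover is computable if
the list of the elements of $D(a)$ can be computed from $a$.
\end{definition}

\begin{theorem}\label{thm_aux}
The following are equivalent.
\begin{enumerate}
\item The system has the Z-property.
\item It is bounded.
\item It is confluent and has a cover.
\end{enumerate}
Moreover, an effective confluent system with a computable cover has a
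Z-map that is computable with an oracle for the halting problem.
\end{theorem}

The implication from (1) to (2) is the easy one. It is the idea behind
the known confluent systems without the Z-property (see \cite{vO21}).

\subsection{Some properties of bounded systems}

\begin{lemma}\label{bconf}
A bounded system is confluent.
\end{lemma}
\begin{proof}
As is well known, it suffices to find a common reduct of $b$ and $c$
when $a\ra b$ and $a\ras c$. If $c=a$, take $b$. Otherwise the
reduction from $a$ to $c$ has a last step $a'\ra c$, and this shows
that $c\in B(c)$. We also have $b\in B(c)$, and the elements of $B(c)$
have a common reduct.
\end{proof}

\begin{definition}\label{spine}
A spine of a class $C$ is a sequence $m_0,m_1,\dots$ of elements of $C$
such that $B(m_i)\cup\{m_i\}\preceq\{m_{i+1}\}$ for every $i$.
\end{definition}

The next lemma is a variant of the cofinality theorem of Klop
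\cite{Klop}, in which boundedness replaces countability.

\begin{lemma}\label{cofinal}
In a bounded system, every class $C$ has a spine. If $(m_i)$ is a spine
of $C$, every element of $C$ reduces to some $m_i$.
\end{lemma}
\begin{proof}
Take any $m_0\in C$ and assume that $m_i$ is defined. If $B(m_i)$ is
empty, let $m_{i+1}=m_i$. Otherwise let $d$ be a common reduct of its
elements. Then $d\in C$ and, by Lemma \ref{bconf}, we may take for
$m_{i+1}$ a common reduct of $d$ and $m_i$.

Now let $(m_i)$ be any spine and let $C'$ be the set of the elements
that reduce to some $m_i$. It contains $m_0$. Assume $a\ra b$. If
$b\in C'$, then clearly $a\in C'$. If $a\ras m_i$, then $b\in B(m_i)$
and so $b\ras m_{i+1}$. Hence $C'$ is closed under conversion and
$C'=C$.
\end{proof}

\begin{notation}\label{rank}
Assume a spine has been chosen in each class. I denote by $m_i(a)$ the
$i$-th element of the spine of the class of $a$, and by $|a|$ the least
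$i$ such that $a\ras m_i(a)$. Clearly $a\ras b$ implies $|a|\leq|b|$.
\end{notation}

\begin{lemma}\label{height}
Assume the system is bounded and a spine has been chosen in each class.
Let $h:A\ra\mathbb{N}$ be such that $a\ra b$ implies
$|b|\leq h(a)\leq h(b)$. Then $a\bu=m_{h(a)}(a)$ defines a Z-map.
\end{lemma}
\begin{proof}
If $a\ra b$, then $a$ and $b$ have the same spine $(m_i)$ and
$b\ras m_{|b|}\ras m_{h(a)}\ras m_{h(b)}$.
\end{proof}

\subsection{Proof of theorem \ref{thm_aux}}

\begin{proof}
{\em (1) implies (2).} If $a\ra b$ and $a\ras c$, then
$b\ras a\bu\ras c\bu$. Thus $B(c)\preceq\{c\bu\}$.

\medskip\noindent
{\em (2) implies (1).} Choose a spine in each class (this uses the
axiom of choice if $A$ is not countable). Let $h(c)$ be the greatest
value of $|b|$ for $b\in B(c)$, and $0$ if $B(c)$ is empty. It exists
because $B(c)\preceq\{d\}$ implies $|b|\leq|d|$ for every $b\in B(c)$.
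If $a\ra b$, then $b\in B(a)$ and $B(a)\subseteq B(b)$. Hence
$|b|\leq h(a)\leq h(b)$ and Lemma \ref{height} applies.

\medskip\noindent
{\em (1) implies (3).} The system is bounded, and so it is confluent by
Lemma \ref{bconf}. Let $D(a)=\{a\bu\}$ if $a\bu$ is convertible to $a$
and $D(a)=\emptyset$ otherwise. If $a\ra b$, then $a$, $b$, $a\bu$ and
$b\bu$ are convertible, so that $D(a)=\{a\bu\}$ and $D(b)=\{b\bu\}$.
Hence $D$ is a cover.

\medskip\noindent
{\em (3) implies (2).} If $a\ra b$ and $a\ras c$, then
$\{b\}\preceq D(a)\preceq D(c)$. Thus
\begin{equation}\tag{$*$}
B(c)\preceq D(c).
\end{equation}
The set $D(c)\cup\{c\}$ is finite and is included in one class. By
confluence its elements have a common reduct $d$, and
$B(c)\preceq\{d\}$.

\medskip\noindent
{\em The effective case.} The system is bounded by the previous point.
Conversion and $\ras$ are recursively enumerable, so the oracle decides
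them. In each class, let $m_0$ be the least element and let $m_{i+1}$
be the least common reduct of the elements of $D(m_i)\cup\{m_i\}$. By
$(*)$ this is a spine. It depends only on the class, and both $m_i(a)$
and $|a|$ can be computed with the oracle. Let $h(a)$ be the greatest
value of $|d|$ for $d\in D(a)$, and $0$ if $D(a)$ is empty. If
$a\ra b$, conditions (2) and (3) of Definition \ref{cover} give
$|b|\leq h(a)\leq h(b)$. The Z-map of Lemma \ref{height} is then
computable with the oracle.
\end{proof}

\section{Proof of theorem \ref{thm}}\label{s4}

In this section $\ra$ is the reduction of $\Lambda_{\beta e}$.

\subsection{Some definitions}

\begin{definition}\label{wrapping}
The relation $u\wrap u'$ (read: $u'$ is a wrapping of $u$) is defined
inductively as follows.
\begin{enumerate}
\item $x\wrap x$.
\item If $u\wrap u'$, then $\lambda x.u\wrap\lambda x.u'$.
\item If $u\wrap u'$ and $v\wrap v'$, then $(u\ v)\wrap(u'\ v')$.
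\item If $u\wrap u'$, then $u\wrap[u']$.
\end{enumerate}
\end{definition}

This is the converse of the parallel $\eta$-reduction of Takahashi
\cite{Tak}. Rule (4) ignores the restrictions of Definition
\ref{calculus}, so a wrapping of $u$ need not be a reduct of $u$.

\begin{definition}
The terms $F(u)$ and $E(u)$ are defined by simultaneous induction.
\begin{itemize}
\item $F(x)=x$, \ $F(\lambda x.u)=\lambda x.E(u)$ \ and \
$F((u\ v))=(F(u)\ E(v))$.
\item $E(u)=F(u)$ if $u$ is an abstraction, and $E(u)=[F(u)]$
otherwise.
\end{itemize}
\end{definition}

$E(u)$ is the complete expansion of $u$: each occurrence that may be
expanded is expanded once. In $F(u)$ the root is left alone. Note that
$E(u)$ is always an abstraction, that $F(u)$ is an abstraction if and
only if $u$ is one, and thus that $F(u)\ra^= E(u)$.

The reduction $\ra$ is not closed under contexts, because the root of
$u$ may not be expanded in $(u\ v)$. I therefore need one more
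relation.

\begin{definition}
A step $u\ra u'$ is inner (denoted as $u\inn u'$) if it is a
$\beta$-step or the expansion of a proper sub-term of $u$.
\end{definition}

\subsection{Some properties of wrappings}

\begin{lemma}\label{context}
\begin{enumerate}
\item If $u\ra u'$, then $\lambda x.u\inn\lambda x.u'$ and
$(v\ u)\inn(v\ u')$.
\item If $u\inn u'$, then $(u\ v)\inn(u'\ v)$ and $[u]\inn[u']$.
\item $([u]\ v)\ra_\beta(u\ v)$ and, if $u$ is an abstraction,
$[u]\ra_\beta u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) the context does not turn the expanded occurrence into
the left part of an application. Point (3) is a direct computation.
\end{proof}

The following lemma is essentially in \cite{Tak}.

\begin{lemma}\label{wbeta}
\begin{enumerate}
\item $u\wrap u$, $u\wrap F(u)$ and $u\wrap E(u)$. If $u'\ra_\eta u$,
then $u\wrap u'$.
\item If $u\wrap u'$ and $v\wrap v'$, then $u[x:=v]\wrap u'[x:=v']$.
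\item If $u\wrap u'$ and $u\ra_\beta v$, then $u'\ra_\beta^* v'$ for
some $v'$ such that $v\wrap v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) is a routine induction on terms, and (2) is a routine
induction on the derivation of $u\wrap u'$.

For (3), I also use induction on this derivation. The induction
hypothesis gives the result at once, except when the last rule is (3)
of Definition \ref{wrapping} and the contracted redex is $u$ itself. In
that case $u=(\lambda x.p\ \,q)$ and $u'=(w\ q')$, where
$\lambda x.p\wrap w$ and $q\wrap q'$. The term $w$ has the form
$[\dots[\lambda x.p']\dots]$, with possibly no brackets, where
$p\wrap p'$. By Lemma \ref{context}(3),
$u'\ra_\beta^*(\lambda x.p'\ \,q')\ra_\beta p'[x:=q']$. By (2), this
last term is a wrapping of $v=p[x:=q]$.
\end{proof}

\begin{lemma}\label{clean}
If $u\wrap u'$, then $u'\inn^* F(u)$ or $u'\inn^* E(u)$. In particular
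$u'\ras E(u)$.
\end{lemma}
\begin{proof}
The second statement follows from the first one since $F(u)\ra^= E(u)$.
The first one is proved by induction on the derivation of $u\wrap u'$,
using Lemma \ref{context} to put reductions in context.
\begin{itemize}
\item Rule (1). Then $u'=x=F(u)$.
\item Rule (2). Then $u=\lambda x.u_1$, $u'=\lambda x.u'_1$ and
$u'_1\ras E(u_1)$. Thus $u'\inn^*\lambda x.E(u_1)=F(u)$.
\item Rule (3). Then $u=(u_1\ u_2)$, $u'=(u'_1\ u'_2)$,
$u'_2\ras E(u_2)$ and $u'_1\inn^* w$, where $w$ is $F(u_1)$ or
$[F(u_1)]$. Thus $u'\inn^*(w\ E(u_2))$. This term is $F(u)$ in the
first case and it $\beta$-reduces to $F(u)$ in the second one.
\item Rule (4). Then $u'=[u'']$ and $u''\inn^* w$, where $w$ is $F(u)$
or $E(u)$. Thus $u'\inn^*[w]$. If $w$ is an abstraction, then
$[w]\ra_\beta w$. Otherwise $w=F(u)$ and $u$ is not an abstraction, so
that $[w]=E(u)$. \qedhere
\end{itemize}
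\end{proof}

\subsection{Some properties of the complete expansion}

\begin{lemma}\label{wexp}
If $u\ra_e v$, then $v\wrap E(u)$. If moreover the step is inner, then
$v\wrap F(u)$.
\end{lemma}
\begin{proof}
I use induction on $u$, and Lemma \ref{wbeta}(1) for the sub-terms that
are not changed. If the root is expanded, $u$ is not an abstraction.
Then $v=\lambda z.(u\ z)\wrap\lambda z.(F(u)\ z)=E(u)$.

If the step is inner, it suffices to prove $v\wrap F(u)$, because
$E(u)$ is $F(u)$ or $[F(u)]$. There are three cases.
\begin{itemize}
\item $u=\lambda x.u_1$, $v=\lambda x.v_1$ and $u_1\ra_e v_1$. Then
$v_1\wrap E(u_1)$.
\item $u=(u_1\ u_2)$, $v=(u_1\ v_2)$ and $u_2\ra_e v_2$. Then
$u_1\wrap F(u_1)$ and $v_2\wrap E(u_2)$.
\item $u=(u_1\ u_2)$, $v=(v_1\ u_2)$ and $u_1\ra_e v_1$. This last step
is inner, since the left part of an application may not be expanded.
Then $v_1\wrap F(u_1)$ and $u_2\wrap E(u_2)$.
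\end{itemize}
In each case $v\wrap F(u)$ follows.
\end{proof}

\begin{lemma}\label{mono}
$u\ras E(u)$ and, if $u\ras v$, then $E(u)\ras E(v)$.
\end{lemma}
\begin{proof}
The first point is Lemma \ref{clean} applied to $u\wrap u$. For the
second one, we may assume that there is a single step. If $u\ra_e v$,
then $v\wrap E(u)$ by Lemma \ref{wexp} and we conclude by Lemma
\ref{clean}. If $u\ra_\beta v$, then Lemma \ref{wbeta}(3), applied to
$u\wrap E(u)$, gives $E(u)\ra_\beta^* v'$ with $v\wrap v'$. By Lemma
\ref{clean}, $v'\ras E(v)$.
\end{proof}

The confluence of $\Lambda_{\beta e}$ is not new, but it now takes only
a few lines.

\begin{proposition}\label{conf}
Two $\beta\eta$-convertible terms have a common reduct for $\ra$. In
particular $\Lambda_{\beta e}$ is confluent.
\end{proposition}
\begin{proof}
I first show that $u\ra_{\beta\eta}^* t$ implies $u\ras E^k(t)$ for
some $k$, by induction on the length of the reduction. For the empty
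reduction, take $k=0$. Otherwise let
$u\ra_{\beta\eta}u_1\ras E^k(t)$. If $u\ra_\beta u_1$, the same $k$
works. If $u\ra_\eta u_1$, then $u_1\wrap u$ and, by Lemmas \ref{clean}
and \ref{mono}, $u\ras E(u_1)\ras E^{k+1}(t)$.

Since $E^k(t)\ras E^{k+1}(t)$, every large enough $k$ works. The result
then follows from Lemma \ref{classical}(1). Finally, terms that are
convertible for $\ra$ are $\beta\eta$-convertible.
\end{proof}

\subsection{A cover of $\Lambda_{\beta e}$}

\begin{proposition}\label{lcover}
The map $D$ defined by
$$D(u)=\{G(t)\mid u\ra_\eta^* t\}\ \cup\ \{E(t)\mid u\ra_\eta^* t\}$$
is a computable cover of $\Lambda_{\beta e}$.
\end{proposition}
\begin{proof}
An $\eta$-step makes a term smaller, so $D(u)$ is finite and can be
computed. I check the three conditions of Definition \ref{cover}.
\begin{enumerate}
\item The elements of $D(u)$ are $\beta\eta$-convertible to $u$. By
Proposition \ref{conf} they are convertible to $u$ for $\ra$.

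\item If $u\ra_\beta v$, then $v\ras G(u)$ by Lemma
\ref{classical}(3). If $u\ra_e v$, then $v\ra_\eta u$, thus $u\wrap v$
and, by Lemma \ref{clean}, $v\ras E(u)$. Both $G(u)$ and $E(u)$ belong
to $D(u)$.

\item If $u\ra_e v$, then $v\ra_\eta u$ and so $D(u)\subseteq D(v)$.
Assume $u\ra_\beta v$ and let $u\ra_\eta^* t$. By Lemma
\ref{classical}(2), there is a $t'$ such that $v\ra_\eta^* t'$ and
$t\ra_\beta^* t'$. Then $G(t)\ras G(t')$ by Lemma \ref{classical}(3)
and $E(t)\ras E(t')$ by Lemma \ref{mono}. Both $G(t')$ and $E(t')$
belong to $D(v)$. \qedhere
\end{enumerate}
\end{proof}

\noindent {\bf Theorem \ref{thm}} {\em $\Lambda_{\beta e}$ has the
Z-property. It has a Z-map that is computable with an oracle for the
halting problem.}

\begin{proof}
The system is effective. It is confluent by Proposition \ref{conf} and
it has a computable cover by Proposition \ref{lcover}. Apply Theorem
\ref{thm_aux}.
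\end{proof}

\section{The Z-property from parallel reductions}\label{s5}

The Z-property is equivalent to the existence of a relation, lying
between $\ra$ and $\ras$, that has the angle property of Takahashi
\cite{vO21}. I show here that, for a finitely branching relation, the
diamond property of Tait and Martin-L\"of is enough, and even less than
that.

\begin{theorem}\label{tml}
Let $(A,\ra)$ be a system and let $\Rightarrow$ be a relation that
contains $\ra$ and is contained in $\ras$. Assume that
\begin{itemize}
\item for each $a$, there are finitely many $c$ such that
$a\Rightarrow c$,
\item if $a\ra b$ and $a\Rightarrow c$, then $b\Rightarrow d$ and
$c\ras d$ for some $d$.
\end{itemize}
Then the system has the Z-property.
\end{theorem}
\begin{proof}
By the hypotheses, $D(a)=\{c\mid a\Rightarrow c\}$ is a cover. If
$a\ra b$ and $a\ras c$, then $\{b\}\preceq D(a)\preceq D(c)$. Since the
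elements of $D(c)$ are reducts of $c$, the elements $b$ and $c$ have a
common reduct. The system is thus confluent and Theorem \ref{thm_aux}
applies.
\end{proof}

In the next statement, a critical pair is written $(t,s)$, where $t$
comes from the inner step and $s$ from the step at the root. A
multi-step contracts simultaneously a set of pairwise non-overlapping
redexes.

\begin{corollary}
A finite term rewriting system has the Z-property in each of the
following cases.
\begin{enumerate}
\item It is left-linear and, for every critical pair $(t,s)$, there is
a multi-step from $t$ to $s$.
\item It is linear and, for every critical pair $(t,s)$, there are
$u,v$ such that $t\ras u$, $s\ra^= u$, $t\ra^= v$ and $s\ras v$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), multi-steps have the diamond property \cite{vO97}. Take
them for $\Rightarrow$. In case (2), Huet \cite{Huet} proved that
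$a\ra b$ and $a\ra c$ imply $b\ra^= d$ and $c\ras d$ for some $d$. Take
$\ra^=$ for $\Rightarrow$. Both relations are finitely branching
because there are finitely many rules.
\end{proof}

\section{Necessity of the oracle}\label{s6}

In this section I show that the last statement of Theorem
\ref{thm_aux} cannot be improved. Fix an enumeration of the Turing
machines, all started on the empty tape.

\begin{definition}
A letter is a triple $(n,t,d)$ where $n,t\in\mathbb{N}$ and
$d\in\{0,1\}$. The elements of the system $S$ are the pairs $(w,i)$,
where $w$ is a finite word of letters and $i\in\mathbb{N}$. When $w$
and $n$ are understood, $\st{d,t,i}$ stands for $(w\,(n,t,d),\,i)$. The
steps are the following, for all $w,n,d,t,i$.
\begin{itemize}
\item[(a)] $(w,i)\ra(w,i+1)$
\item[(b)] $\st{d,t,i}\ra\st{d,t+1,i}$
\item[(c)] $\st{d,t,i}\ra(w,i)$ \ if machine $n$ stops within $t$ steps
\item[(d)] $\st{0,t,i}\ra\st{1,t,i+1}$
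\item[(e)] $\st{0,t,0}\ra\st{1,t,0}$
\end{itemize}
\end{definition}

Note that no step increases the length of the word or decreases the
counter $i$.

\begin{lemma}
$S$ is effective, confluent and has a computable cover.
\end{lemma}
\begin{proof}
It is clearly effective. Given $(w,i)$, delete the last letter of $w$
as long as its machine stops. If nothing is left, $(w,i)$ reduces to
$(\varepsilon,j)$ for every large enough $j$. Otherwise a word
$v\,(n,t,d)$ is left, and $(w,i)$ reduces to $(v\,(n,j,1),\,j)$ for
every large enough $j$. A step changes neither the case we are in nor
the pair $v,n$. This proves confluence.

Let $D(\varepsilon,i)=\{(\varepsilon,i+1)\}$ and
\begin{align*}
D\st{0,t,i}&=\{\st{0,t+1,i+1},\ \st{1,t+1,i+1}\}\cup H\\
D\st{1,t,i}&=\{\st{0,t+1,1},\ \st{1,t+1,i+1}\}\cup H
\end{align*}
where $H=\{(w,i+1)\}$ if machine $n$ stops within $t$ steps and
$H=\emptyset$ otherwise. Condition (1) of Definition \ref{cover} is
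clear. For condition (2), each one-step reduct of $a$ reaches $D(a)$ by
rules (a) and (b). For condition (3), consider the rule used in
$a\ra b$.
\begin{itemize}
\item Rules (a) and (b). Each element of $D(a)$ reaches $D(b)$ by
increasing $t$ or $i$, if necessary.
\item Rule (c). Each element of $D(a)$ reduces to $(w,i+1)$ and, by
condition (2), $\{(w,i+1)\}\preceq D(w,i)$.
\item Rule (d). The first two elements of $D(a)$ reduce to
$\st{1,t+1,i+2}$, and $(w,i+1)\ra(w,i+2)$.
\item Rule (e). Here $D(a)=D(b)$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}
$S$ has the Z-property, and the halting problem is decidable relative
to any of its Z-maps.
\end{theorem}
\begin{proof}
The first point follows from the lemma and Theorem \ref{thm_aux}. Fix a
Z-map. By rule (a), $a\ras a\bu$ for every $a$. Let $P(j)$ be the
statement
$$(w,j)\ras(w,0)\bu \quad\mbox{for every word } w.$$
$P(1)$ holds since $(w,0)\ra(w,1)$. We have
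$(\varepsilon,0)\bu=(\varepsilon,m)$ for some $m$, and so $P(m+1)$
fails. Fix $j\geq1$ such that $P(j)$ holds and $P(j+1)$ fails, and fix
$w$ such that $(w,0)\bu$ is not a reduct of $(w,j+1)$. For each $n$,
let $z_n=(w\,(n,0,1),\,0)=\st{1,0,0}$. I claim that machine $n$ stops
if and only if the word of $z_n\bu$ is not longer than $w$. This gives
the result.

If the machine does not stop, rule (c) cannot be used in the reduction
$z_n\ras z_n\bu$. The word of $z_n\bu$ is then longer than $w$.

Assume now, for a contradiction, that the machine stops and that the
word of $z_n\bu$ is longer than $w$. Then $z_n\bu=\st{1,t,i}$ for some
$t,i$. By $P(j)$ and rule (e),
$$\st{0,0,j}\ras\st{0,0,0}\bu\ras z_n\bu=\st{1,t,i}.$$
This reduction uses neither rule (c), since the length of the word is
unchanged, nor rule (e), since $j\geq1$. It thus uses rule (d), and
$i\geq j+1$. Since the machine stops, $z_n\ras(w,0)$ and therefore
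$z_n\bu\ras(w,0)\bu$. The word of $(w,0)\bu$ is not longer than $w$, so
this last reduction uses rule (c). Its first use gives $(w,i')$ for
some $i'\geq i\geq j+1$. Hence $(w,j+1)\ras(w,i')\ras(w,0)\bu$,
contrary to the choice of $w$.
\end{proof}

\section{Final remarks}\label{s7}

Theorem \ref{thm} does not depend on the exact form of the
restrictions. In Proposition \ref{lcover}, the only property of a step
$u\ra_e v$ that is used is $v\ra_\eta u$, whereas all the reductions
that are built obey both restrictions. The map of Theorem \ref{thm} is
thus also a Z-map when one restriction, or both, are dropped.

The Z-property is mostly used as a tool for proving confluence. The
argument given here goes the other way, since confluence is needed to
build the spines. Theorem \ref{thm_aux} says exactly what must be added
to confluence. In particular, whenever the Z-property fails, there is a
single element $c$ such that the elements of $B(c)$ have no common
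reduct.

I have not proved that $\Lambda_{\beta e}$ has a {\em computable}
Z-map, and I do not know whether it has one. By section \ref{s6}, such
a map cannot be obtained from confluence and a computable cover alone.

\end{document}
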